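# Global solutions and sharp stability of compactons for the degenerate KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $2<p<8$, Germain, Harrop-Griffiths and Marzuola showed that a compacton minimizes the Hamiltonian of the degenerate KdV equation at fixed mass. This gives orbital stability provided a flow exists near the compacton. We determine the energy excess over the minimum up to a constant factor. We construct global weak solutions, in the form of the local mass conservation law, for all nonnegative finite-energy data. We deduce quantitative orbital stability for all time. Finally, we show that the corresponding existence theorem fails, arbitrarily close to the compacton, for ordinary distributional solutions that respect the conservation laws.

## 1. Introduction

Let $2<p<8$ and consider
$$u_t+\partial_x\big(u(uu_x)_x+|u|^{p-2}u\big)=0,\qquad x\in\mathbb R. \tag{1}$$
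The equation formally conserves $\|u\|_{L^1}$ and
$$M(u)=\int |u|^2,\qquad H(u)=\frac12\int|uu_x|^2-\frac1p\int|u|^p .$$
It has a two-parameter family of compactly supported traveling waves $\Phi_{B,c}(x-ct)$, called compactons.

### Previous results

* Germain, Harrop-Griffiths and Marzuola [1, Theorem 1.2] proved that the minimum of $H$ at fixed mass is attained at some $\Phi_{B,c}$, with $B=0$ if $p=4$. They note that Sz.-Nagy [2] identifies the minimizer for all $2<p<8$. They conclude orbital stability "as long as the flow around them can be defined".
* Hakkaev, Ramadan and Stefanov [3] proved that $\Phi_{0,c}$ is spectrally stable exactly when $2<p\le 8$.
* For $p=4$, local solutions of (1) were constructed in [4]. Compactly supported data there must satisfy $u_0^2=o(\mathrm{dist}^3)$ at the edges, which excludes the compactons. That paper asks: *do there exist finite mass/energy solutions for initial data in an open neighborhood of the compacton solutions?*
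* For the companion Schrödinger equation with $p=4$, Harrop-Griffiths and Marzuola [5] proved local well-posedness in a class of analytic data, and qualitative stability during the lifespan.
* Ambrose and Wright [6] obtained global weak solutions for a different degenerate equation.

To my knowledge, neither solutions of (1) for general perturbations of a compacton nor a quantitative form of the minimization theorem have been obtained before.

### Setting

Put $r=p/2\in(1,4)$ and $\rho=u^2$. Then
$$H(u)=E(\rho):=\frac18\int|\rho_x|^2-\frac1{2r}\int|\rho|^r.$$
Let $X=L^1\cap H^1(\mathbb R)$ with norm $\|h\|_X=\|h\|_1+\|h'\|_2$. For $m>0$ let $X_m=\{\rho\in X:\rho\ge0,\ \int\rho=m\}$.

Let $Q=\Phi_{0,c}^2$, with $c>0$ chosen so that $\int Q=m$, and write $I=(-\ell,\ell)=\{Q>0\}$. Define
$$D_y(\rho)=\frac18\|\rho'-Q'(\cdot-y)\|_2^2+\frac c2\int_{|x-y|>\ell}\rho,\qquad D(\rho)=\inf_{y\in\mathbb R}D_y(\rho).$$

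Multiplying (1) by $2u$ gives the local conservation law for the mass:
$$\rho_t+\partial_xJ(\rho)=0,\qquad J(\rho)=\tfrac12(\rho^2)_{xx}-\tfrac54\rho_x^2+\tfrac{2r-1}{r}\rho^r. \tag{2}$$
Unlike the flux in (1), $J(\rho)$ is a distribution for every nonnegative $\rho\in X$.

**Definition.** An *energy solution* with data $\rho_0$ is a nonnegative $\rho\in C([0,\infty);L^1)$, bounded in $H^1$, which solves (2) in distributions on $(0,\infty)\times\mathbb R$ and satisfies
$$\rho(0)=\rho_0,\qquad \int\rho(t)=\int\rho_0,\qquad E(\rho(t))\le E(\rho_0)\quad\text{for all }t\ge0 .$$

### New results

**Theorem 1 (sharp minimization theorem).** There is $C=C(p,m)$ such that
$$C^{-1}D(\rho)\le E(\rho)-E(Q)\le D(\rho)\qquad\text{for all }\rho\in X_m. \tag{3}$$
Moreover, every complex-valued $u$ with $u^2\in X$ and $M(u)=m$ satisfies
$$\inf_{y,\theta}\|u^2-e^{i\theta}Q(\cdot-y)\|_X^2\le C\big(H(u)-H(\Phi_{0,c})\big). \tag{4}$$

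**Theorem 2 (global existence).** Every nonnegative $\rho_0\in X$ has an energy solution $\rho$ with the following additional properties. It is continuous. On $\Omega=\{\rho>0\}$ we have $\rho_{xx}\in L^2_{\rm loc}(\Omega)$, and $u=\sqrt\rho$ solves (1) in distributions there. For every compact $\mathcal K\subset[0,\infty)\times\mathbb R$,
$$\iint_{\mathcal K\cap\Omega}\rho\,\rho_{xx}^2\,dx\,dt<\infty. \tag{5}$$

**Theorem 3 (stability).** Let $\rho$ be any energy solution. The constants and smallness thresholds in (a)–(c) depend only on $p$ and $m$.

(a) If $\rho_0\in X_m$, then $\sup_{t\ge0}D(\rho(t))\le C\,D(\rho_0)$.

(b) If $\rho_0\in X_m$ and $D_0(\rho_0)\le d^2$ with $d>0$ small, there is $y(t)$ such that for all $t\ge0$
$$\|\rho(t)-Q(\cdot-y(t))\|_X\le Cd,\qquad |y(t)-ct|\le Cd(1+t).$$
In particular, $Q(x-ct)$ is the only energy solution with data $Q$.

(c) If $\|\rho_0-Q\|_X\le\eta$ with $\eta$ small, then $\sup_{t\ge0}\inf_y\|\rho(t)-Q(\cdot-y)\|_X\le C\sqrt\eta$. Here $\rho_0$ need not have mass $m$.

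(d) If $p=4$ and $\sigma\in C([0,T];H^5)$ solves (2) with $\sigma(0)=\rho_0$, then $\rho=\sigma$ on $[0,T]$.

One may ask whether (1) itself can be imposed across the boundary of $\Omega$. Call a continuous real function $u$ on $[0,T]\times\mathbb R$ a *distributional solution* if $u(t)^2\in X$ for all $t$, $uu_x^2\in L^1_{\rm loc}$, and
$$u_t+\partial_x\big(\tfrac13(u^3)_{xx}-uu_x^2+|u|^{p-2}u\big)=0 \tag{6}$$
in distributions. Here $uu_x^2$ means $\rho_x^2/(4u)$ where $u\ne0$, and $0$ elsewhere.

**Theorem 4 (nonexistence of distributional solutions).** For every $\eta>0$ there is $u_0\ge0$ with $u_0^2\in X_m$, $u_0\in L^1$ and $\|u_0^2-Q\|_X<\eta$ that has the following property. On no interval $[0,T]$, $T>0$, is there a distributional solution with data $u_0$ such that, for all $t$,
$$M(u(t))=M(u_0),\qquad H(u(t))\le H(u_0),\qquad \|u(t)\|_1\le\|u_0\|_1 .$$
The last condition is automatic if $u\ge0$ and $uu_x^2\in L^1((0,T)\times\mathbb R)$.

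Thus, for nonnegative data in the energy topology, the question of [4] has a positive answer, globally in time, for the formulation (2). Near the minimizing compacton it has a negative answer for (6), if the conservation laws are required even in the weakened form above.

I do not claim uniqueness of energy solutions beyond (b) and (d). For the Schrödinger equation, (4) gives a quantitative stability bound for all $2<p<8$ along any solution conserving $M$ and $H$, but I prove no existence result there.

Throughout, $\chi\in C_c^\infty(-2,2)$ satisfies $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

## 2. Proof of Theorem 1

We follow the compactness and linearization scheme of Bianchi and Egnell [7]. The additional difficulty is the edge of the support. There the constraint $\rho\ge0$ is active and, for $r<2$, the second variation is singular.

Integrating $(|h|^{3/2})'$ gives, on a line or half-line,
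$$\|h\|_\infty^{3/2}\le\tfrac32\|h\|_1^{1/2}\|h'\|_2. \tag{7}$$
Hence $\int|\rho|^r\le C\|\rho'\|_2^{2(r-1)/3}$ when $\|\rho\|_1\le 2m$. Since $r<4$, it follows that
$$E(\rho)\ge\tfrac1{16}\|\rho'\|_2^2-C\qquad\text{if }\|\rho\|_1\le 2m. \tag{8}$$

### 2.1. The minimizer

For $\Lambda>0$ let $w_\Lambda(s)=2\sqrt{(\Lambda^{r-1}s-s^r)/r}$ on $[0,\Lambda]$. Define $Q_\Lambda$ by
$$|x|=\int_{Q_\Lambda(x)}^\Lambda \frac{ds}{w_\Lambda(s)}\qquad\text{for } |x|\le\int_0^\Lambda \frac{ds}{w_\Lambda(s)},$$
and by $Q_\Lambda=0$ elsewhere. Then $Q_\Lambda(x)=\Lambda Q_1(\Lambda^{r/2-1}x)$ has mass $\Lambda^{2-r/2}\int Q_1$. Exactly one value $\Lambda_*$ gives mass $m$, and $Q=Q_{\Lambda_*}$, $c=\Lambda_*^{r-1}/r$.

The function $Q$ belongs to $C^{1,1}(\mathbb R)$, and on $I$ it satisfies
$$Q'^2=4cQ-\tfrac4rQ^r,\qquad \tfrac12Q''+Q^{r-1}=c,\qquad Q\asymp(\ell-|x|)^2. \tag{9}$$
On $\bar I$, the derivative $Q'$ vanishes only at $0$ and $\pm\ell$, and these zeros are simple. From (9) we also get $J(Q)=cQ$.

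**Lemma 5.** $Q$ minimizes $E$ on $X_m$. Every minimizing sequence has a subsequence that converges to $Q$ in $X$ after translations.

*Proof.* We use Sz.-Nagy's method. Translate $\rho\in X_m$ so that $\rho(0)=\max\rho=\Lambda$. Expanding the square shows that
$$E(\rho)=\frac18\int\big(\rho'+\operatorname{sgn}(x)w_\Lambda(\rho)\big)^2+e(\Lambda),\qquad e(\Lambda)=\frac12\int_0^\Lambda w_\Lambda-\frac{m}{2r}\Lambda^{r-1}.$$
We have $e'(\Lambda)=\frac{r-1}{2r}\Lambda^{r-2}\big(\int Q_\Lambda-m\big)$. So $e$ strictly decreases before $\Lambda_*$ and strictly increases after it, and $E(\rho)\ge e(\Lambda_*)=E(Q)$.

Along a minimizing sequence centered in this way, $\Lambda_n\to\Lambda_*$ and the square term tends to zero. By (8), a subsequence converges locally uniformly and weakly in $H^1$ to some $\rho$ with
$$\rho(0)=\Lambda_*,\qquad \rho'=-\operatorname{sgn}(x)w_{\Lambda_*}(\rho),\qquad \int\rho\le m.$$
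Such a function is $Q$, possibly with a plateau inserted at its maximum. The mass bound excludes a plateau. Scheffé's lemma now gives convergence in $L^1$, hence in $L^r$. Convergence of $E$ then gives $\|\rho_n'\|_2\to\|Q'\|_2$, so the convergence is strong in $X$. ∎

Let $V=2(r-1)Q^{r-2}$ and $\mathcal B(k)=\int_I(k'^2-Vk^2)$. For $k\in H_0^1(I)$ we have $k^2\le(\ell-|x|)\|k'\|_2^2$. Since $r>1$, the form $\mathcal B$ is continuous on $H_0^1(I)$.

**Lemma 6.** If $k\in H_0^1(I)$, $\int_I k=0$ and $\mathcal B(k)\le0$, then $k$ is a multiple of $Q'$.

*Proof.* Since $Q'''=-VQ'$, on $I\setminus\{0\}$ we have
$$v'^2-Vv^2=(v'-vQ''/Q')^2+(v^2Q''/Q')'.$$
If $v\in H^1_0(I)$ and $v(0)=0$, then $v^2Q''/Q'\to0$ at $0$ and at $\pm\ell$. Hence $\mathcal B(v)\ge0$, with equality only if $v=\alpha_\pm Q'$ on the two halves of $I$.

As in Weinstein [8], we use the scaling direction $Z=Q+\frac{r-2}2xQ'\in H_0^1(I)$. It satisfies
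$$-Z''-VZ=-2(r-1)c,\qquad \int Z=(2-\tfrac r2)m>0.$$
So $\mathcal B(Z)<0$, and $k$ is $\mathcal B$-orthogonal to $Z$. With $\tau=k(0)/Z(0)$,
$$0\le\mathcal B(k-\tau Z)=\mathcal B(k)+\tau^2\mathcal B(Z).$$
Thus $\tau=0$ and $k=\alpha_\pm Q'$ on the two halves. The condition $\int k=0$ gives $\alpha_+=\alpha_-$. ∎

### 2.2. Proof of (3)

Write $\rho=Q+h\in X_m$ and $d^2=D_0(\rho)$. Using (9) and $\int_Ih=-\int_{I^c}h$, we get
$$E(\rho)-E(Q)=d^2-\frac1{2r}\int N(h),\qquad N(h)=(Q+h)^r-Q^r-rQ^{r-1}h\ge0. \tag{10}$$
By translation invariance, this proves the upper bound.

With $s=\ell-|x|$, inequality (7) on the two half-lines of $I^c$ gives
$$\|h\|_{L^\infty(I^c)}\le Cd^{4/3},\qquad |h|\le C(d^{4/3}+d\sqrt s)\ \text{ on }I. \tag{11}$$
Since also $\|h\|_1\le2m$, we obtain
$$\|\rho-Q(\cdot-y)\|_X^2\le C\,D_y(\rho). \tag{12}$$

Suppose the lower bound fails, so that $E(\rho_n)-E(Q)<D(\rho_n)/n$ for some $\rho_n\in X_m$. Since $D(\rho)\le C(1+\|\rho'\|_2^2)$, (8) shows that the sequence is bounded, and hence minimizing. By Lemma 5 we may assume $\rho_n\to Q$ in $X$.

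The function $y\mapsto\int Q(x+y)Q'(x)\,dx$ has a simple zero at $0$. After further translations tending to zero, we may therefore assume that $h_n=\rho_n-Q$ satisfies $\int h_nQ'=0$.

Put $d_n^2=D_0(\rho_n)\ge D(\rho_n)>0$. Then $d_n\to0$, and (10) gives
$$\frac1{2r\,d_n^2}\int N(h_n)\to1.$$
By (11), a subsequence of $h_n/d_n$ converges uniformly on $I$ and weakly in $H^1(I)$ to some $k\in H^1_0(I)$. Since $\int_Ih_n=O(d_n^2)$, the limit satisfies
$$\int_Ik=\int_IkQ'=0,\qquad \int_Ik'^2\le8.$$

We split $\int N(h_n)$ into three regions and use (11) in each.

* On $I^c$, $\int h_n^r\le Cd_n^{2+4(r-1)/3}=o(d_n^2)$.
* Where $0<s\le d_n^{2/3}$, we have $Q+|h_n|\le Cd_n^{4/3}$. This region contributes $O(d_n^{(4r+2)/3})=o(d_n^2)$.
* Where $s>d_n^{2/3}$, we have $|h_n|\le Cd_n\sqrt s\le CQ$. Hence $N(h_n)\le CQ^{r-2}h_n^2\le Cd_n^2s^{2r-3}$, and $s^{2r-3}$ is integrable.

Dominated convergence gives $\frac{r-1}4\int_IQ^{r-2}k^2=1$, that is, $\int_IVk^2=8$. So $k\ne0$ and $\mathcal B(k)\le0$. This contradicts Lemma 6, since $\int kQ'=0$. ∎

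### 2.3. Proof of (4)

Let $q=u^2$ and $\rho=|q|$, and take $d>0$ with $d^2\ge E(q)-E(Q)$. By (8) we may assume that $d$ is small. Since
$$E(q)=E(\rho)+\frac18\int(|q'|^2-\rho'^2),$$
the last integral is at most $8d^2$. By (3), $D_0(\rho)\le Cd^2$ after a translation.

By (11), $\rho\ge Q/2$ on $I'=\{s\ge C_1d^{2/3}\}$ for a large constant $C_1$. Outside $I'$ we have $\int (Q+Q'^2)\le Cd^2$. By (12), that region therefore contributes $O(d)$ to $\|q-e^{i\theta}Q\|_X$, for any $\theta$.

On $I'$ write $q=\rho e^{i\vartheta}$, and rotate so that $\vartheta(0)=0$. Hardy's inequality gives
$$\int_{I'}s^2\vartheta^2\le\frac49\int_{I'}s^4\vartheta'^2\le C\int_{I'}\rho^2\vartheta'^2\le Cd^2.$$
We conclude from (12) and the bounds
$$|q-Q|\le|\rho-Q|+Q|\vartheta|,\qquad |q'-Q'|\le|\rho'-Q'|+\rho|\vartheta'|+|Q'||\vartheta|.\qquad ∎$$

## 3. Proof of Theorem 2

Compactness will come from a local smoothing estimate of Kato's type [9], which has a good sign only when $\rho\ge0$. We enforce positivity by a penalty, and use the formally conserved quantity $\int\sqrt\rho$ to show that the penalty creates no mass in the limit. We work on large circles, where there is no monotone weight. The resulting error is absorbed by a viscosity inversely proportional to the length of the circle.

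The case $\rho_0=0$ is trivial, so let $\rho_0\in X_m$. By (7) and (8), there is $K$ such that
$$\rho\in X_m,\ E(\rho)\le E(\rho_0)\ \Longrightarrow\ \|\rho\|_\infty\le K. \tag{13}$$
Set
$$f(s)=s_+^{r-1}\chi(s/K),\qquad F(s)=\int_0^sf,\qquad g(s)=2sf(s)-F(s).$$
The function $f$ is bounded, continuous, and smooth on $(0,\infty)$. The functions $F$ and $g$ are $C^1$ and Lipschitz, and vanish at $0$. Define
$$E_f(\rho)=\int\Big(\frac{\rho_x^2}8-\frac{F(\rho)}2\Big),\qquad J_f(\rho)=\rho\rho_{xx}-\frac{\rho_x^2}4+g(\rho),\qquad b=\frac{\rho_{xx}}2+f(\rho).$$
Then $E_f\ge E$ on $X_m$. When $0\le\rho\le K$ we have $E_f=E$ and $J_f=J$. For positive $\rho\in H^3$,
$$\partial_xJ_f(\rho)=2\rho b_x+\rho_xb=2\sqrt\rho\,\partial_x(\sqrt\rho\,b). \tag{14}$$

### Step 1. The approximate problem

Let $\mathbb T_n=\mathbb R/2n\mathbb Z$, identified with $[-n,n)$. For $0<\kappa\le n^{-2}$ and $\varepsilon,\delta\in(0,1]$, consider on $[0,n]\times\mathbb T_n$ the problem
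$$\rho_t+\partial_xJ_f(\rho)=\tfrac1n\rho_{xx}-\varepsilon\rho_{xxxx}+\beta,\qquad \beta=\delta^{-1}(\kappa-\rho)_+, \tag{15}$$
with $\rho(0)=\chi(2x/n)\rho_0+\kappa$. Below, $C_n$ denotes constants independent of $\kappa,\varepsilon,\delta$, and $C_{n,\kappa}$ denotes constants independent of $\varepsilon,\delta$.

We claim that there is a solution in $L^2_tH^3\cap H^1_tH^{-1}\subset C_tH^1$ with
$$\|\rho\|_{L^\infty_tH^1}+\|\rho_{xx}\|_{L^2_{t,x}}+\sqrt\varepsilon\,\|\rho_{xxx}\|_{L^2_{t,x}}\le C_n. \tag{16}$$

Take the Fourier–Galerkin approximation of (15) and test it with $-\rho_{xx}$. We have
$$\int\rho_{xx}\big(\rho\rho_{xxx}+\tfrac12\rho_x\rho_{xx}\big)=\frac12\int(\rho\rho_{xx}^2)_x=0,\qquad \int\beta_x\rho_x\le0.$$
Therefore
$$\frac12\frac d{dt}\|\rho_x\|_2^2+\frac1n\|\rho_{xx}\|_2^2+\varepsilon\|\rho_{xxx}\|_2^2\le\|g'\|_\infty\|\rho_x\|_2\|\rho_{xx}\|_2 .$$
Gronwall's inequality bounds all the derivatives in (16).

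The mean of $\rho$ is nondecreasing. It can increase only when $\min\rho<\kappa$, and at such times it is at most $1+\sqrt{2n}\|\rho_x\|_2$. This proves (16) for the Galerkin solutions.

Since $\|\rho_x\|_4^2\le3\|\rho\|_\infty\|\rho_{xx}\|_2$, the total flux
$$\Gamma=J_f(\rho)-\tfrac1n\rho_x+\varepsilon\rho_{xxx}$$
satisfies $\|\Gamma\|_{L^2_{t,x}}\le C_n$. For fixed parameters, $\rho_t$ is therefore bounded in $L_t^2H^{-1}$. The Aubin–Lions lemma gives a subsequence converging uniformly and in $L^2_tH^2$. Its limit is the required solution.

This regularity justifies the chain rules used below. They concern $\int a\rho_x^2$ and $\int aG(\rho)$, where $a$ is smooth and $G'$ is Lipschitz on the range of $\rho$.

### Step 2. Positivity and the choice of parameters

Let $z=(\kappa-\rho)_+$. Then $z(0)=0$ and
$$\frac12\frac d{dt}\|z\|_2^2+\frac1\delta\|z\|_2^2=-\int\Gamma z_x\le C_n\|\Gamma\|_2 .$$
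Hence
$$\|z(t)\|_2^2\le C_n\int_0^te^{-2(t-t')/\delta}\|\Gamma(t')\|_2\,dt'\le C_n\sqrt\delta .$$
Interpolating with (16) gives $\|z\|_\infty\le C_n\delta^{1/8}$. We choose $\delta=\delta(n,\kappa)$ so small that $\rho\ge\kappa/2$ everywhere.

We may now test (15) with $\rho^{-1/2}$. By (14) the flux term drops out:
$$\frac d{dt}\int2\sqrt\rho=\frac1{2n}\int\rho^{-3/2}\rho_x^2-\frac\varepsilon2\int\rho^{-3/2}\rho_x\rho_{xxx}+\int\frac{\beta}{\sqrt\rho}.$$
Since $\rho<\kappa$ wherever $\beta\ne0$, (16) yields
$$\int_0^n\!\!\int\beta\le C_n\sqrt\kappa+C_{n,\kappa}\sqrt\varepsilon .$$
Also $\|f(\rho)\|_{H^1}\le C_{n,\kappa}$. Choosing first $\kappa$ and then $\varepsilon$ small, we obtain a positive solution $\rho_n$ with
$$\int_0^n\!\!\int\beta+\varepsilon\int_0^n\big(\|\rho_n\|_{H^2}^2+\|f(\rho_n)\|_{H^1}^2\big)dt+\|\varepsilon\,\partial_x^3\rho_n\|_{L^2_{t,x}}\le\frac1n. \tag{17}$$
In particular,
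$$\int_{\mathbb T_n}\rho_n(t)\to m\quad\text{uniformly in }t\in[0,n],\qquad E_f(\rho_n(0))\to E(\rho_0). \tag{18}$$

### Step 3. A weighted energy inequality

Write $\rho=\rho_n$. For smooth $a\ge1$ on $\mathbb T_n$, let $\mathcal E_a=\int a\big(\frac12\rho_x^2-2F(\rho)\big)$. Then $\frac d{dt}\mathcal E_a=-\langle\rho_t,W\rangle$, where
$$W=(a\rho_x)_x+2af(\rho)=2ab+a'\rho_x .$$

We first compute the contribution $\int W\partial_xJ_f$ of the flux. By (14),
$$\int2ab\,\partial_xJ_f=\int2a(\rho b^2)_x=-2\int a'\rho b^2.$$
Integration by parts gives
$$\int a'\rho_x\,\partial_xJ_f=-\int a'\rho\rho_{xx}^2-\int a''\rho\rho_x\rho_{xx}+\frac16\int a''\rho_x^3+\int a'g'(\rho)\rho_x^2,$$
and
$$\int a''\rho_x^3=-\int a'''\rho\rho_x^2-2\int a''\rho\rho_x\rho_{xx}.$$

The three terms on the right of (15) contribute
$$-\frac1n\int\rho_{xx}W\le-\frac1{2n}\int\rho_{xx}^2+\frac1{2n}\int\big(a'\rho_x+2af(\rho)\big)^2,$$
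$$-\varepsilon\int\rho_{xxx}W_x\le\frac\varepsilon4\int\big(2a'\rho_{xx}+a''\rho_x+2(af(\rho))_x\big)^2,$$
$$-\int\beta W=\int a\beta_x\rho_x-2\int af(\rho)\beta\le0.$$
Integrating in time and using (17), we get
$$\begin{aligned}
&\mathcal E_a(t)+\int_0^t\!\!\int\Big[a'\rho(2b^2+\rho_{xx}^2)+\frac{\rho_{xx}^2}{2n}\Big]\le\mathcal E_a(0)+\frac{C\|a\|_{C^2}^2}{n}\\
&\qquad+\int_0^t\!\!\int\Big[\big(a'g'(\rho)-\tfrac16a'''\rho\big)\rho_x^2-\tfrac43a''\rho\rho_x\rho_{xx}+\frac{(a'\rho_x+2af(\rho))^2}{2n}\Big].
\end{aligned} \tag{19}$$

### Step 4. Bounds uniform in $n$

Fix $T$ and take $n\ge T$ large. For each $\lambda>0$ we have $f(s)^2\le\lambda+C_\lambda s$ for $s\ge0$. So (18) gives $\frac1n\int f(\rho_n)^2\to0$ uniformly in $t$. Taking $a=1$ in (19), we find
$$E_f(\rho_n(t))+\frac1{8n}\int_0^t\!\!\int(\partial_x^2\rho_n)^2\le E(\rho_0)+o(1),\qquad 0\le t\le T. \tag{20}$$
Since $F(s)\le Cs$, it follows that
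$$\sup_{t\le T}\big(\|\rho_n\|_{1}+\|\rho_n\|_\infty+\|\partial_x\rho_n\|_2\big)+\frac1n\int_0^T\!\!\int(\partial_x^2\rho_n)^2\le C. \tag{21}$$

Next fix $\zeta\in C_c^\infty(\mathbb R)$. Choose a periodic weight with $\min a=1$ and
$$a'=\zeta^2-\frac1{2n}\int\zeta^2 .$$
Its $C^3$ norm is bounded independently of $n$. By (21), the constant part of $a'$ contributes to the left side of (19) a term of size at most
$$\frac Cn\int_0^T\!\!\int\big(\rho_{xx}^2+f(\rho)^2\big)\le C .$$
Let $S=\int_0^T\!\int\zeta^2\rho\rho_{xx}^2$. Since $a''=2\zeta\zeta'$, the term containing $a''$ is at most $C\sqrt S$. All other terms on the right, and $|\mathcal E_a(T)|$, are bounded by (21). So $S\le C+C\sqrt S$, and
$$\int_0^T\!\!\int\zeta^2\rho_n(\partial_x^2\rho_n)^2\le C(T,\zeta). \tag{22}$$

This estimate prevents concentration of energy near the vacuum. Indeed,
$$\int_{\{\rho<\lambda\}}\zeta^2\rho_x^2=-\int\min(\rho,\lambda)\,(\zeta^2\rho_{xx}+2\zeta\zeta'\rho_x),\qquad \min(\rho,\lambda)\le\sqrt{\lambda\rho}.$$
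Hence
$$\int_0^T\!\!\int_{\{\rho_n<\lambda\}}\zeta^2(\partial_x\rho_n)^2\le C(T,\zeta)\sqrt\lambda. \tag{23}$$

### Step 5. Passage to the limit

For $\varphi\in C_c^\infty(\mathbb R)$ and $t_1,t_2\le T$, (15) and (17) give
$$\Big[\int\rho_n\varphi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big[\tfrac12\rho_n^2\varphi'''+\big(g(\rho_n)-\tfrac54(\partial_x\rho_n)^2\big)\varphi'\Big]+O(1/n). \tag{24}$$
Taking for $\varphi$ a mollifier of width $\eta$ and using (21), we get
$$|\rho_n(t_2,x)-\rho_n(t_1,x)|\le C\sqrt\eta+C_\eta(|t_2-t_1|+1/n).$$
By Arzelà–Ascoli, a subsequence converges locally uniformly on $[0,\infty)\times\mathbb R$ to a continuous $\rho\ge0$. It satisfies $\rho(0)=\rho_0$ and is bounded in $X$ on bounded time intervals.

*Strong convergence of gradients.* Let $\theta$ be smooth with compact support in the relatively open set $\Omega=\{\rho>0\}$. By (22), $\partial_x^2\rho_n$ is bounded in $L^2(\operatorname{supp}\theta)$ for large $n$. Thus, as $n,j\to\infty$,
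$$\iint\theta^2\,|\partial_x(\rho_n-\rho_j)|^2=-\iint(\rho_n-\rho_j)\,\partial_x\big(\theta^2\partial_x(\rho_n-\rho_j)\big)\to0.$$
For a compact set $\mathcal K$, this handles $\mathcal K\cap\{\rho\ge\lambda/2\}$. On the rest of $\mathcal K$ we have $\rho_n<\lambda$ for large $n$, so (23) applies. Letting $\lambda\to0$, we conclude that $\partial_x\rho_n\to\rho_x$ in $L^2(\mathcal K)$. Therefore (24) holds for $\rho$, with no error term.

*Mass and energy.* Take $\varphi=\chi(x/R)$ in this identity and let $R\to\infty$. This gives $\int\rho(t)=m$. By Scheffé's lemma and (18), $\rho\in C([0,\infty);L^1)$, and $\mathbf 1_{[-n,n)}\rho_n(t)\to\rho(t)$ in $L^1$ for each $t$. Hence $\int F(\rho_n(t))\to\int F(\rho(t))$. Weak lower semicontinuity and (20) give
$$E(\rho(t))\le E_f(\rho(t))\le E(\rho_0).$$
By (13), $\rho\le K$, so the truncation is inactive. By (8), $\rho$ is bounded in $H^1$ for all time. Thus $\rho$ is an energy solution, and (5) follows from (22).

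*The equation for $u$.* Let $\theta\in C_c^\infty(\Omega\cap\{t>0\})$ and test (15) with $\theta/(2\sqrt{\rho_n})$. The right side tends to zero by (17), (21) and (22). On $\operatorname{supp}\theta$, $\partial_x^2\rho_n$ converges weakly in $L^2$ to $\rho_{xx}$. By (14), the limit equation is
$$u_t+\partial_x\big(u(\tfrac12\rho_{xx}+\rho^{r-1})\big)=0\quad\text{in }\Omega,$$
which is (1). ∎

## 4. Proof of Theorem 3

**(a)** By Theorem 1,
$$D(\rho(t))\le C\big(E(\rho(t))-E(Q)\big)\le C\big(E(\rho_0)-E(Q)\big)\le C\,D(\rho_0).$$

**(b)** By (a) and (12) we can choose $y(t)$, with $y(0)=0$, so that the first estimate holds. For $\psi\in C_c^\infty(\mathbb R)$,
$$\frac d{dt}\int\rho\psi=\langle J(\rho),\psi'\rangle. \tag{25}$$
The right side is Lipschitz in $\rho$ on bounded sets of nonnegative functions in $X$.

Let $t_0\le t\le t_0+1$. For $\psi=\chi((x-y(t_0))/R)$, the right side of (25) is $O(1/R)$. Fixing $R$ large and taking $d$ small, we get $\int\rho(t)\psi\ge m/2$. Hence $|y(t)-y(t_0)|\le2R+\ell$.

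Now take $\psi(x)=\psi_0(x-y(t_0))$, where $\psi_0$ is a fixed test function equal to $x$ for $|x|\le2R+3\ell$. Since $J(Q)=cQ$,
$$\int\rho(t)\psi=m\,(y(t)-y(t_0))+O(d),\qquad \langle J(\rho(t)),\psi'\rangle=cm+O(d).$$
So (25) gives $y(t)-y(t_0)=c(t-t_0)+O(d)$. Summing over unit time intervals proves the second estimate. If $\rho_0=Q$, let $d\to0$.

**(c)** By (8), $\rho(t)$ stays in a fixed bounded subset of $X$, on which $E$ is Lipschitz. The function $\tilde\rho=m\rho(t)/\int\rho_0\in X_m$ therefore satisfies
$$\|\tilde\rho-\rho(t)\|_X\le C\eta,\qquad E(\tilde\rho)\le E(Q)+C\eta.$$
Apply (3) and (12).

**(d)** We use the relative energy method. For $p=4$, the map $b(v)=\frac12v_{xx}+v$ is linear, while $E$ and $J$ are quadratic. Let $J(\cdot,\cdot):H^1\times H^1\to H^{-1}$ be the bounded symmetric bilinear map associated with $J$, and set
$$\mathcal T(v_1,v_2;v_3)=\langle J(v_1,v_2),\partial_xb(v_3)\rangle .$$
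For smooth decaying $v$ we have $\mathcal T(v,v;v)=-\int(v\,b(v)^2)_x=0$. Polarization and density give
$$\mathcal T(\sigma,\sigma;\rho)=-2\mathcal T(\rho,\sigma;\sigma).$$

Put $h=\rho-\sigma$, so that $E(h)=E(\rho)+E(\sigma)+\frac12\int\rho\,b(\sigma)$. We have $\rho_t\in L^\infty_tH^{-2}$ and $b(\sigma)\in C_tH^3\cap C^1_tL^2$. Hence
$$\frac d{dt}\int\rho\,b(\sigma)=\mathcal T(\rho,\rho;\sigma)+\mathcal T(\sigma,\sigma;\rho)=\mathcal T(h,h;\sigma)\le C\|h\|_{H^1}^2.$$
Since $E(\sigma)$ is conserved and $E(\rho(t))\le E(\rho_0)$,
$$E(h(t))\le C\int_0^t\|h\|_{H^1}^2 .$$
The equation also gives $\|h_t\|_{H^{-2}}\le C\|h\|_{H^1}$, so $\|h(t)\|_{H^{-2}}^2\le C\int_0^t\|h\|_{H^1}^2$. Finally, Plancherel's theorem gives
$$\|h\|_{H^1}^2\le16E(h)+C\|h\|_{H^{-2}}^2.$$
Gronwall's inequality yields $h=0$. ∎

## 5. Proof of Theorem 4

**The data.** For $A>0$, minimize
$$E_A(\rho)=E(\rho)+A\int\sqrt\rho\qquad\text{over }X_m .$$
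By the Pólya–Szegő inequality, we may take a minimizing sequence of symmetric decreasing functions. By (8) it is bounded in $H^1$, and $\int\sqrt{\rho_n}\le C$. Hence $\rho_n(x)\le C/(1+x^2)$, and a subsequence converges in $L^1\cap L^r$. Lower semicontinuity gives a minimizer $\rho_A$.

Since $E(\rho_A)\le E(Q)+A\int\sqrt Q$, (3) and (12) give $\|\rho_A-Q\|_X\le C\sqrt A$ after a translation. We take $u_0=\sqrt{\rho_A}$ with $A$ small.

Variations with zero integral, compactly supported in $\{\rho>0\}$, show that every minimizer $\rho$ satisfies
$$\tfrac12\rho''+\rho^{r-1}=\gamma+A\rho^{-1/2}\qquad\text{on }\{\rho>0\}, \tag{26}$$
with a single constant $\gamma$. In particular $\rho_A$ vanishes somewhere. Otherwise (26) would give $\rho_A''\to+\infty$ as $|x|\to\infty$, which is impossible for a bounded function.

**The flux of a hypothetical solution.** Suppose $u$ is a solution with the stated properties. Then $\rho(t)=u(t)^2$ minimizes $E_A$ for every $t$, so (26) holds with some $\gamma(t)$. Near any time $t_0$, we can test (26) with a fixed function supported in $\{\rho(t_0)>0\}$. This shows that $\gamma$ is continuous.

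We have $(u^3)_x=\frac32u\rho_x$. By (26), on $\{u(t)\ne0\}$ the flux in (6) is
$$\tfrac12(u\rho_x)_x-uu_x^2+|u|^{p-2}u=\gamma(t)u+A\operatorname{sgn}u. \tag{27}$$
For almost every $t$, this identity holds in distributions on all of $\mathbb R$, with $\operatorname{sgn}0=0$. To see this, test it with $\varphi\,(1-\chi(\rho/\lambda))$, where $\varphi\in C_c^\infty(\mathbb R)$. The term in which a derivative falls on the cutoff is bounded by
$$C\int_{\{0<\rho\le2\lambda\}}|\varphi|\,|u|u_x^2,$$
which tends to zero as $\lambda\to0$. The other terms converge by dominated convergence.

**The contradiction.** By (6) and (27), the function $v(t,x)=u\big(t,x+\int_0^t\gamma\big)$ satisfies
$$v_t+A\,\partial_x\operatorname{sgn}v=0.$$
On the open set $\{v\ne0\}$, this says $v_t=0$. For each $x$, the continuous function $t\mapsto v(t,x)$ is thus locally constant wherever it is nonzero, and hence constant.

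So $v(t)=u_0$ for all $t$, and $\partial_x\operatorname{sgn}u_0=0$. Therefore $u_0>0$ almost everywhere. But $u_0$ is symmetric decreasing about a point and has a zero, so it vanishes on a half-line. This is a contradiction.

**The last assertion.** Suppose $u\ge0$ and $uu_x^2\in L^1((0,T)\times\mathbb R)$. The conditions on $M$ and $H$ bound $u$ in $L^2\cap L^\infty$. Testing (6) with $\chi(x/R)$ gives
$$\int\big(u(t)-u_0\big)\chi(x/R)\,dx=O(R^{-1/2}).$$
Letting $R\to\infty$ shows that $\|u(t)\|_1=\|u_0\|_1$. ∎
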